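\documentclass{amsproc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{lemdef}[theorem]{Lemma/Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\M}{\overline{M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ti}{\tilde}

\begin{document}

\title[Comparison formula for flag bundles]{A comparison formula for
Chern-twisted \\ Gromov-Witten invariants of flag bundles}
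\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Peterson's comparison formula is the leading term of an
identity of virtual cycles, valid for every flag bundle. The identity
makes quantum cohomology functorial after a twist by the total Chern
class. We also prove a comparison formula in the Grothendieck ring of
varieties.
\end{abstract}

\maketitle

Peterson's comparison formula, proved by Woodward \cite{wo}, equates a
genus $0$ Gromov-Witten (GW) invariant of $G/P$ with an invariant of
$G/B$. Of the infinitely many degrees in $G/B$ lying over a given degree
in $G/P$, it uses only one. In this note we show that the formula is the
leading term of an identity involving all of them. Once GW invariants are
twisted by the total Chern class of the tangent bundle, an invariant of
the base is the sum of the invariants of the total space over all lifts
of the degree. This holds at the level of virtual cycles, for every flag
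bundle over every smooth projective variety (Theorem \ref{compare}). It
implies that pull-back respects the twisted quantum products when the
quantum parameters of the fiber are set equal to $1$ (Corollary
\ref{ring}), which is false for the untwisted products. We also compare
the varieties of maps satisfying given incidence conditions, whatever
their dimension, in the Grothendieck ring (Theorem \ref{motivic}). All
these results are in genus $0$. Example \ref{genusone} shows that the sum
over lifts diverges in genus $1$.

Peterson's formula has been extended to equivariant cohomology
\cite{ls,hl}. It has also been extended to $K$-theory, for line degrees
in \cite{bcx} and for all degrees by Mihalcea and Xu \cite[Appendix
A]{lnsx}. These extensions keep the single degree. At the level of rings,
Leung and Li \cite{ll} find $QH^\bullet(G/P)$ in the graded ring of a
filtration on $QH^\bullet(G/B)$. The closest analog of Corollary
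\ref{ring} is Kato's theorem \cite{kato} that push-forward is a
homomorphism in quantum $K$-theory after the same specialization of
parameters. Our results are of a different kind from these $K$-theoretic
ones, and we do not reprove them. Over more general bases there are
Manolache's virtual push-forward formulas \cite{ma1,ma2}, which concern
the top-dimensional term, and the mirror theorem of Ciocan-Fontanine and
Koto \cite{ck} for flag bundles of type $A$. The twisted theory used here
is related by quantum Serre duality \cite{cg} to the equivariant GW
theory of the cotangent bundle, studied for $G/P$ in \cite{bmo,su,cccl}.
We will not need this relation.

Here is an outline of the argument. As in \cite{wo}, we regard a lift of
a map as a reduction of a principal bundle on $\P^1$. Woodward singles
out the canonical reduction of the general bundle. We keep all bundles
and all Borel reductions, but prescribe the value of the reduction at one
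point. A torus acts on the space of such reductions with exactly one
fixed point, so its Euler characteristic, summed over all degrees, is $1$
for every bundle. MacPherson's transformation turns this into an identity
between Chern classes of logarithmic tangent bundles of Kontsevich
spaces. These differ from the twisting classes by terms supported on
curves with rational tails, and the main computation shows that the tails
contribute nothing. An arbitrary base is handled by embedding it in one
for which all the moduli spaces are smooth.

We work over $\C$. Chow groups and cohomology have rational coefficients,
and we identify the Chow groups of a Deligne-Mumford stack with those of
its coarse space. Throughout, $n\ge 3$. For a smooth projective variety
$X$ and $d\in H_2(X,\Z)$, let $\M_{0,n}(X,d)$ be the stack of stable maps
\cite{fp}, with evaluation maps $e_i$, universal curve $\pi$ and
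universal map $f$. For a vector bundle $F$ on $X$ we write $\Ind F$ for
the $K$-theory class $R\pi_*f^*F$. Let $c$ denote the total Chern class,
and $[pt]$ the pull-back of the point class of $\M_{0,n}$. The {\em
twisted invariants} of $X$ are
$$ \langle a_1,\ldots,a_n\rangle^c_d=\int_{[\M_{0,n}(X,d)]^{\vir}}
 c(\Ind TX)\cdot [pt]\cdot e_1^*a_1\cdots e_n^*a_n,
 \qquad a_i\in H^\bullet(X). $$
They are a special case of the invariants of Coates and Givental
\cite{cg}. They satisfy the splitting axioms for the pairing
$(a,b)=\int_X a\,b\,c(TX)$, so there is an associative product on
$H^\bullet(X)$, with coefficients in the Novikov ring, such that
\begin{equation}\label{product}
 (a_1\star\cdots\star a_{n-1},a_n)=\sum_d q^d\,
 \langle a_1,\ldots,a_n\rangle^c_d .
\end{equation}
We denote this ring by $QH_c(X)$. With the usual grading, $\star$ is the
small quantum product plus terms of higher degree.

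Let $L$ be a connected reductive group with Borel subgroup $B_L$, maximal
torus $T$, Weyl group $W_L$ and positive roots $R_L^+$. Let $w_L$ be the
longest element and $2\rho$ the sum of the positive roots. Let $\E\to X$
be a principal $L$-bundle, locally trivial in the \'etale topology, and
let
$$\phi:\ Y=\E/B_L\to X$$
be its flag bundle, with relative tangent bundle $T_\phi$. The projection
$G/B\to G/P$ is the case $\E=G/U$, where $P=LU$ is the Levi
decomposition. A class $\lambda\in H_2(Y,\Z)$ determines a cocharacter of
$T$, also written $\lambda$, by the rule that $\E\times_{B_L}\C_\omega$
has degree $-\omega(\lambda)$ on it for every character $\omega$. Thus
$T_\phi$ has degree $2\rho(\lambda)$.

\begin{lemdef}\label{deg}
This rule identifies the lifts of $d\in H_2(X,\Z)$ to $H_2(Y,\Z)$ with a
coset of the coroot lattice of $L$. In particular $W_L$ acts on the
lifts. The non-negative integer
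$$\kappa(\lambda)=\sum_{\alpha\in R_L^+}
  \max\{\alpha(\lambda)-1,\,-\alpha(\lambda)\}$$
takes each value on finitely many lifts, and vanishes on exactly one. We
write this lift as $w_Ld_B$.
\end{lemdef}

\begin{proof}
The fiber is simply connected, so $H_2(L/B_L)\to H_2(Y)\to H_2(X)\to 0$
is exact over $\Z$, and the rule maps $H_2(L/B_L,\Z)$ isomorphically onto
the coroot lattice. A lift is determined by the integers
$\alpha(\lambda)$, which are bounded in terms of $\kappa(\lambda)$.
Finally $\kappa(\lambda)=0$ means that all $\alpha(\lambda)$ lie in
$\{0,1\}$, and each coset contains exactly one such minuscule element.
\end{proof}

For $G/B\to G/P$, the class $d_B$ is the Peterson lift of \cite[Lemma
1]{wo}. In general, put
$$Z=\M_{0,n}(X,d)\times_X Y,$$
the fiber product being taken over $e_n$. Let $[Z]^{\vir}$ be the flat
pull-back of the virtual class. Codimension in $A_\bullet(Z)$ is counted
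from the dimension of $[Z]^{\vir}$. For a lift $\lambda$ of $d$,
projection and stabilization give a morphism
$h:\M_{0,n}(Y,\lambda)\to\M_{0,n}(X,d)$. Define
$$\Theta_\lambda=c(T_\phi)^{-1}\cap (h,e_n)_*\bigl(c(\Ind T_\phi)\cap
 [\M_{0,n}(Y,\lambda)]^{\vir}\bigr)\ \in A_\bullet(Z).$$
For a simple root $\alpha$, let $P_\alpha\subset L$ be the minimal
parabolic subgroup. Write $\varpi$ for the $\P^1$-bundle
$Y\to\E/P_\alpha$, and also for the induced bundle with total space $Z$.
The operator
$$\tau_\alpha(\xi)=\varpi^*\varpi_*\bigl(c(T_\varpi)\,\xi\bigr)-\xi$$
acts on $H^\bullet(Y)$ and on $A_\bullet(Z)$. It is a degenerate
Demazure-Lusztig operator, of the kind used by Aluffi and Mihalcea
\cite{am} for Chern classes of Schubert cells.

\begin{theorem}[Comparison Formula]\label{compare}
For any principal $L$-bundle over a smooth projective variety $X$, and
any $d\in H_2(X,\Z)$,
\begin{equation}\label{comp}
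 \sum_{\phi_*\lambda=d}\Theta_\lambda=[Z]^{\vir}.
\end{equation}
The class $\Theta_\lambda$ has no component of codimension less than
$\kappa(\lambda)$, so the sum is finite. Moreover
$\tau_\alpha\Theta_\lambda=\Theta_{s_\alpha\lambda}$ for every simple
root $\alpha$.
\end{theorem}

The adjoint of $\phi^*$ for the twisted pairings is
$\phi_!\delta=\phi_*(c(T_\phi)\,\delta)$.

\begin{corollary}\label{ring}
Let $Q\subset L$ be any parabolic subgroup, and let $\phi$ denote the
projection $\E/Q\to X$. For $a_i\in H^\bullet(X)$ and
$\delta\in H^\bullet(\E/Q)$,
$$\langle a_1,\ldots,a_{n-1},\phi_!\delta\rangle^c_d=
 \sum_{\phi_*\lambda=d}\langle\phi^*a_1,\ldots,\phi^*a_{n-1},
 \delta\rangle^c_\lambda ,$$
with finitely many non-zero terms. Hence
$$\phi^*(a_1\star\cdots\star a_k)=
 (\phi^*a_1\star\cdots\star\phi^*a_k)\big|_{q^\lambda\mapsto
 q^{\phi_*\lambda}} .$$
In particular $\phi^*a\mapsto a$, $q^\lambda\mapsto q^{\phi_*\lambda}$
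defines a ring homomorphism to $QH_c(X)$ from the subring of $QH_c(\E/Q)$
generated by these elements.
\end{corollary}

The formula of \cite{wo} is recovered as follows. Let $\sigma_u$ be the
class of the opposite Schubert variety of $u\in W/W_P$, and $\ti u\in W$
the shortest representative of $u$. Let $w_{P'}$ be the longest element
of the stabilizer of $d_B$ in $W_L=W_P$.

\begin{corollary}\label{peterson}
For $G/B\to G/P$, the leading term of Theorem \ref{compare} gives
$$h_*\bigl(e_n^*\sigma_{\ti uw_{P'}}\cap[\M_{0,n}(G/B,d_B)]\bigr)
 =e_n^*\sigma_u\cap[\M_{0,n}(G/P,d)].$$
Pairing with $[pt]\cdot e_1^*\sigma_{u_1}\cdots
e_{n-1}^*\sigma_{u_{n-1}}$ yields Peterson's formula.
\end{corollary}

\begin{example}
Let $X=\P^2$, let $Y$ be the variety of pairs of a point and a line
through it, and let $d$ be the class of a line. Here $L$ has one positive
root $\alpha$. The maps of degree $d_B$ are those for which the line is
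constant. They form a section $S$ of the $\P^1$-bundle
$Z\to\M_{0,n}(X,d)$, and $\Ind T_\phi=0$ on $S$ because $\alpha(d_B)=-1$.
Therefore
$$\Theta_{d_B}=\frac{[S]}{1+[S]},\qquad
 \Theta_{s_\alpha d_B}=\tau_\alpha\Theta_{d_B}=\frac1{1+[S]},$$
and these two terms already sum to $1$. The untwisted analog of Corollary
\ref{ring} fails here. The quantum cube of the hyperplane class of $\P^2$
is $q$, while the quantum cube of its pull-back has no component in
$H^0(Y)$, since $c_1(Y)$ is even.
\end{example}

The proofs of Theorem \ref{compare} and its corollaries come last. They
rest on the first part of the next theorem, in which $X$ may be any
smooth quasi-projective variety. Call $\E$ {\em convex} if
$H^1(C,\varphi^*(T\E/L))=0$ for every map $\varphi:C\to X$ from a
connected projective nodal curve of genus $0$. For instance $G/U\to G/P$
is convex, since $T\E/L$ is globally generated. Put
$H=\Hom_d(\P^1,X)\times_XY$, using evaluation at $\infty$, and consider
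the morphisms
\begin{equation}\label{restrict}
 \Hom_\lambda(\P^1,Y)\to H,\qquad
 \varphi\mapsto(\phi\circ\varphi,\varphi(\infty)).
\end{equation}
Let $\LL$ be the class of $\A^1$ in the Grothendieck ring of varieties.
We invert $\LL$ and form the Gindikin-Karpelevich product
$$\Gamma=\prod_{\alpha\in R_L^+}
 \frac{1-\LL^{-\rho(\alpha^\vee)}q^{\alpha^\vee}}
      {1-\LL^{1-\rho(\alpha^\vee)}q^{\alpha^\vee}},$$
expanded as a power series in the $q^{\alpha^\vee}$.

\begin{theorem}\label{motivic}
{\rm (a)} There is a partition of $H$ into constructible sets
$S_\lambda$, indexed by the lifts of $d$ and almost all empty, such that
the fibers of \eqref{restrict} have Euler characteristic $1$ over
$S_\lambda$ and $0$ elsewhere. If $\E$ is convex, then $S_\lambda$ is
empty or has codimension $\kappa(\lambda)$.

{\rm (b)} Let $V\subset H$ be locally closed, and let $V_\lambda$ be its
inverse image under \eqref{restrict}. Then
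$$\Gamma^{-1}\sum_{\phi_*\lambda=d}[V_\lambda]\,
 \LL^{-2\rho(\lambda)}q^\lambda$$
is a Laurent polynomial in $q$, and its value at $q=1$ is $[V]$.
\end{theorem}

\begin{example}
Write $Y^\circ(u)$ for an opposite Schubert cell in $G/P$ or $G/B$. The
cell $Y^\circ(\ti uw_L)$ maps isomorphically onto $Y^\circ(u)$. Fix
points $p_1,\ldots,p_n=\infty$ of $\P^1$ and any $g_1,\ldots,g_n\in G$.
Then we may take for $V$ the variety of degree $d$ maps to $G/P$ with
$\varphi(p_i)\in g_iY^\circ(u_i)$ for all $i$. The variety $V_\lambda$
consists of the degree $\lambda$ maps to $G/B$ with $\varphi(p_i)\in
g_i\phi^{-1}Y^\circ(u_i)$ for $i<n$ and $\varphi(p_n)\in
g_nY^\circ(\ti u_nw_L)$. So the Hodge-Deligne polynomial of $V$ is
determined by those of the $V_\lambda$, and
$\chi(V)=\sum\chi(V_\lambda)$. Neither finiteness of $V$ nor general
position is required.
\end{example}

Part (b) is a statement about Eisenstein series with level structure at
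one point. Motivic Eisenstein series without level structure were studied
by Kapranov \cite{kap}, whose reduction to rank one we follow. See
\cite{fss} for their residues for $GL(r)$, and \cite{bemsv} for classes
of spaces of based maps in type $A$.

To prove Theorem \ref{motivic} we need some facts on bundles over $\P^1$.
A {\em flagged bundle} is a principal $L$-bundle $E$ on $\P^1$ together
with a point $x\in E_\infty/B_L$. Let $R_\lambda(E,x)$ be the variety of
sections of $E/B_L$ of degree $\lambda$ passing through $x$. The fiber of
\eqref{restrict} over $(\varphi,x)$ is $R_\lambda(\varphi^*\E,x)$.

For a cocharacter $\mu$ of $T$, let $E_\mu$ be the bundle whose
transition function from the chart $\A^1$ to the chart at $\infty$ is
$z^\mu$. The torus $T$ acts on $E_\mu$ by automorphisms. The fixed
sections of $E_\mu/B_L$ are the constant sections $wB_L$, for $w\in W_L$,
and $wB_L$ has degree $w^{-1}\mu$. Let $x_0$ be the point $B_L$ of the
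fiber at $\infty$.

\begin{lemma}\label{birk}
Over any field $K\supset\C$, every flagged bundle is isomorphic to some
$(E_\mu,x_0)$. The Euler characteristic of $R_\lambda(E_\mu,x_0)$ is $1$
if $\lambda=\mu$ and $0$ otherwise. In particular $\mu$ is unique.
\end{lemma}

\begin{proof}
The fiber $E_\infty$ reduces to $B_L$, so it is trivial. An $L$-bundle on
$\P^1_K$ that is trivial at a rational point reduces to $T$; this is
Grothendieck's theorem over an arbitrary field, see \cite{gi}. So
$E\cong E_\nu$ for some $\nu$. The torus $T$ and the sections of the root
line bundles of non-negative degree act on $E_\nu$. On the fiber at
$\infty$ they generate a parabolic subgroup containing $T$. By the Bruhat
decomposition we may therefore assume $x=wB_L$, and
$(E_\nu,wB_L)\cong(E_{w^{-1}\nu},x_0)$. The second assertion holds
because the only $T$-fixed section through $x_0$ has degree $\mu$.
\end{proof}

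We call $\mu$ the {\em type} of the flagged bundle. Applying the lemma at
generic points and using Noetherian induction, we see that every family
of flagged bundles over a variety is {\em piecewise constant}: the base
is a finite disjoint union of locally closed sets, over each of which the
family is isomorphic to a constant family $(E_\mu,x_0)$.

We can now prove Theorem \ref{motivic}(a). Let $S_\lambda$ be the set
where $(\varphi^*\E,x)$ has type $\lambda$. Only the codimension remains
to be computed. Suppose $\E$ is convex. The Atiyah sequence
$$0\to\operatorname{ad}\E\to T\E/L\to TX\to0$$
shows that $H^1(\varphi^*TX)=0$ and that the Kodaira-Spencer map
$H^0(\varphi^*TX)\to H^1(\varphi^*\operatorname{ad}\E)$ is onto. So
$\Hom_d(\P^1,X)$ is smooth over the stack of $L$-bundles. By base change,
$H$ is smooth over the smooth stack of flagged bundles. In that stack the
codimension of a point is $h^1$ of its sheaf of infinitesimal
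automorphisms. For $(E_\lambda,x_0)$ this sheaf is
$$\O^{\dim T}\oplus\bigoplus_{\alpha\in R_L^+}
 \bigl(\O(-\alpha(\lambda))\oplus\O(\alpha(\lambda)-1)\bigr),$$
which has $h^1=\kappa(\lambda)$, as required.

For part (b), consider the series
$$F(E,x)=\sum_\lambda[R_\lambda(E,x)]\,\LL^{-2\rho(\lambda)}q^\lambda,
 \qquad F_\mu=F(E_\mu,x_0).$$
The series $F_0$ is supported on the cone spanned by the positive
coroots, and has constant term $1$.

\begin{lemma}\label{dominant}
If $\mu$ is dominant, then $F_\mu=q^\mu F_0$.
\end{lemma}

\begin{proof}
Let $N$ be the unipotent radical of the opposite Borel subgroup. A
section through $x_0$ lies generically in the open cell. So these
sections correspond to the elements of
$$N_\mu=\{g\in N(\C(z)):\ z^\mu gz^{-\mu}\text{ is regular at $\infty$,
 with value }1\}.$$
Since $\mu$ is dominant, $N_0\subset N_\mu$. A rational function is
uniquely the sum of a polynomial and a function vanishing at $\infty$. By
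induction along a central series of $N$, each $g\in N(\C(z))$ is uniquely
a product $g'g_0$ with $g'\in N(\C[z])$ and $g_0\in N_0$. We have $g\in
N_\mu$ if and only if $g'\in N_\mu$. This says that the coordinate of
$g'$ for each root $-\alpha$ has degree less than $\alpha(\mu)$, so these
$g'$ form an affine space of dimension $2\rho(\mu)$.

Let $v$ be a highest weight vector of weight $\omega$ in a representation
of $L$. The rational section $gv$ of the associated vector bundle has
order $-\omega(\mu)$ at $\infty$. On $\A^1$ it has no zeros, and it has
the same poles as $g_0v$. Hence the degree of the section $g$ of
$E_\mu/B_L$ is $\mu$ plus the degree of the section $g_0$ of $E_0/B_L$.
Multiplication is therefore a bijective morphism
$$\A^{2\rho(\mu)}\times R_\nu(E_0,x_0)\to R_{\mu+\nu}(E_\mu,x_0).$$
In characteristic $0$ this gives an equality of classes.
\end{proof}

Fix a simple root $\alpha$, and put $s=s_\alpha$, $y=q^{\alpha^\vee}$ and
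$\zeta=(1-\LL^{-1}y)/(1-y)$. Call a series {\em $\alpha$-finite} if its
support meets each coset of $\Z\alpha^\vee$ in a finite set. On such
series define
$$s(q^\lambda)=\LL^{\alpha(\lambda)}q^{s\lambda},\qquad
 \sD p=(1+\LL)p+\zeta^{-1}(sp-p).$$
Since $sp-p$ is divisible by $1-\LL^{-1}y$, the operator $\sD$ preserves
$\alpha$-finite series and Laurent polynomials. It commutes with
multiplication by $s$-invariants. For a Laurent polynomial $p$, the
factor $1-y$ gives
\begin{equation}\label{atone}
 (\sD p)|_{q=1}=(1+\LL)\,p|_{q=1}.
\end{equation}
The identity $\zeta^{-1}+s(\zeta^{-1})=1+\LL$ of rational functions shows
that $\sD p$ is $s$-invariant. Hence $\sD^2=(1+\LL)\sD$.

For a flagged bundle $(E,x)$, let $C_x\cong\P^1$ be the fiber of
$E_\infty/B_L\to E_\infty/P_\alpha$ containing $x$. Let $F^\alpha(E,x)$
be defined like $F(E,x)$, using all sections that meet $C_x$.

\begin{lemma}\label{rankone}
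The series $F(E,x)/\zeta$ is $\alpha$-finite, and
$$F^\alpha(E,x)/\zeta=\sD\bigl(F(E,x)/\zeta\bigr).$$
\end{lemma}

\begin{proof}
We argue on one coset of $\Z\alpha^\vee$ at a time. The sections with
degree in this coset lie over a variety of sections of $E/P_\alpha$
through the image of $x$. Each of the latter defines a $\P^1$-bundle over
$\P^1$ with a point over $\infty$, that is, a flagged $PGL(2)$-bundle.
This family is piecewise constant and the assertions are linear. So it
suffices to treat the sections of one surface $\P(\O\oplus\O(m))$, with
$m\ge0$.

Let $\lambda$ be the degree of the sections of self-intersection
$m=\alpha(\lambda)$, and put $p=\LL^{m-2\rho(\lambda)}q^\lambda$. For
$k\ge0$, a section of degree $\lambda+k\alpha^\vee$ is a pair $(a,b)$ of
sections of $\O(k)$ and $\O(m+k)$ with no common zero, up to scalars. If
$m>0$ there is also the negative section, of degree $s\lambda$. By
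factoring out the greatest common divisor, one finds that the coprime
pairs of monic polynomials of degrees $i,j$ have class $\LL^{i+j}$ if
$ij=0$, and $(\LL-1)\LL^{i+j-1}$ otherwise.

Suppose $x$ is not on a negative section. After an automorphism, the
condition at $\infty$ is that $a$ is monic of degree $k$ and
$\deg b<m+k$. Replacing $b$ by $b+z^ma$, we get the class $\LL^m$ for
$k=0$ and $(\LL-1)\LL^{m+2k-1}$ for $k>0$. Thus $F=\zeta p$.

Suppose $x$ is on the negative section. Then $b$ is monic of degree $m+k$
and $\deg a<k$. There are no such pairs for $k=0$. For $k>0$, summing
over $\deg a$ again gives $(\LL-1)\LL^{m+2k-1}$. The negative section
contributes $sp$. Thus $F=sp+(\zeta-1)p=\zeta(\sD-\LL)p$.

Summing over the points of $C_x$ gives $F^\alpha/\zeta=\LL
p+(\sD-\LL)p=\sD p$. This is also correct for $m=0$, when $sp=p$. Since
$\sD(\sD-\LL)=\sD$, the lemma holds for both positions of $x$.
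\end{proof}

We now finish the proof of Theorem \ref{motivic}. If $\alpha(\mu)\ge0$,
the root subgroup of $-\alpha$ acts on $E_\mu$ by automorphisms, simply
transitively on $C_{x_0}\smallsetminus\{sB_L\}$. So Lemma \ref{rankone}
reads
\begin{equation}\label{recursion}
 F_{s\mu}/\zeta=(\sD-\LL)(F_\mu/\zeta).
\end{equation}
For $\mu=0$ this says that $F_0/\zeta$ is $s$-invariant. The series
$\zeta/\Gamma$ is also $\alpha$-finite and $s$-invariant, because $s$
permutes the monomials $\LL^{-\rho(\beta^\vee)}q^{\beta^\vee}$ for
$\beta\in R_L^+\smallsetminus\{\alpha\}$. Hence the support of
$F_0/\Gamma$ is stable under every simple reflection. It lies in the
positive cone, so it is $\{0\}$, and $F_0=\Gamma$.

Every cocharacter is reached from a dominant one by steps
$\mu\mapsto s_\alpha\mu$ with $\alpha(\mu)>0$. By Lemma \ref{dominant}
and \eqref{recursion}, we get $F_\mu=\Gamma p_\mu$ for Laurent
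polynomials $p_\mu$, with $p_\mu=q^\mu$ for dominant $\mu$ and
$p_{s\mu}=(\sD-\LL)p_\mu$ at each step. (Up to normalization, this is the
recursion for the nonsymmetric Hall-Littlewood polynomials.) By
\eqref{atone}, $p_\mu|_{q=1}=1$ for all $\mu$. By piecewise constancy,
the series in Theorem \ref{motivic}(b) equals the finite sum
$\sum_\mu[V\cap S_\mu]\,p_\mu$, and the theorem follows.

Next we pass from Euler characteristics to Chern classes. Let $M$ be a
smooth separated Deligne-Mumford stack with quasi-projective coarse
space, carrying a vector bundle on which all stabilizers act faithfully.
On a space of stable maps, the direct image of a high power of a
relatively ample line bundle on the universal curve is such a bundle. Fix
a divisor in $M$ with normal crossings, not necessarily simple. Let
$M^\circ$ be its complement and $T_M^{\log}$ the logarithmic tangent
bundle.

Let $\iota:D\to M$ be a union of components of the normalization of the
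divisor. Let $\iota^k:D^{(k)}\to M$ parametrize points together with $k$
distinct ordered branches from $D$. Write $\nu$ for the first Chern class
of the normal bundle of $\iota$. A subscript $j$ denotes pull-back to
$D^{(k)}$ by the $j$-th branch.

\begin{lemma}\label{exp}
For a line bundle $A$ on $D$ with first Chern class $a$,
$$c(\iota_*A)=\sum_{k\ge0}\frac1{k!}\,\iota^k_*\prod_{j=1}^k
 \frac1{1+a_j-\nu_j},\qquad
 c(\iota_*A)^{-1}=\sum_{k\ge0}\frac1{k!}\,\iota^k_*\prod_{j=1}^k
 \frac{-1}{1+a_j}.$$
\end{lemma}

\begin{proof}
By Riemann-Roch,
$\operatorname{ch}(\iota_*A)=\iota_*((e^a-e^{a-\nu})/\nu)$. Hence
$\log c(\iota_*A)=\iota_*\gamma$, where $\gamma$ is the power series
$\nu^{-1}\log((1+a)/(1+a-\nu))$. By the self-intersection formula,
$(\iota_*\gamma)^r$ is the sum of the classes
$\iota^k_*\prod_j\gamma_j^{r_j}\nu_j^{r_j-1}$ over all partitions of
$\{1,\ldots,r\}$, where $r_1,\ldots,r_k$ are the sizes of the blocks.
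Therefore
$$\exp(\pm\iota_*\gamma)=\sum_k\frac1{k!}\,\iota^k_*\prod_{j=1}^k
 \frac{e^{\pm\nu_j\gamma_j}-1}{\nu_j},$$
which gives both formulas.
\end{proof}

MacPherson's transformation $c_*$, from constructible functions on a
variety to its Chow group, commutes with proper push-forward and sends
$1_V$ to $c(TV)\cap[V]$ for smooth $V$; see \cite{mac} and \cite[Example
19.1.7]{fu}. Here functions are pushed forward by taking Euler
characteristics of fibers. By resolution of singularities, the
constructible functions are spanned by the $g_*1_V$ with $V$ smooth and
$g$ proper. Checking on these, one sees that for a smooth morphism
$\varpi$,
\begin{equation}\label{vrr}
 c_*\circ\varpi^*=c(T_\varpi)\cap\varpi^*\circ c_* .
\end{equation}
The next lemma is Aluffi's formula \cite{al}, carried over to stacks by
the approximation method of Ohmoto \cite{oh}.

\begin{lemma}\label{csm}
If $M^\circ$ has trivial stabilizers, then
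$c(T_M^{\log})\cap[M]=c_*(1_{M^\circ})$, where $c_*$ is taken on the
coarse space.
\end{lemma}

\begin{proof}
First let $M$ be a variety. Take $D$ to be the whole normalization and
$A$ its normal bundle, so that $T_M^{\log}=TM-\iota_*A$. Lemma \ref{exp}
gives $c(T_M^{\log})=\sum\frac{(-1)^k}{k!}\iota^k_*c(TD^{(k)})$. Since
$1_{M^\circ}=\sum\frac{(-1)^k}{k!}\iota^k_*1$, the claim follows.

In general, $M$ admits a finite surjection from a variety \cite{vi}, and
push-forward along it is surjective on rational-valued constructible
functions. So $1_{M^\circ}=\sum r_i\,g_{i*}1_{V_i}$ with $r_i\in\Q$,
smooth varieties $V_i$, and proper maps $g_i:V_i\to M$. Take the sum of
$r>\dim M$ copies of the faithful bundle, and let $M'$ be the open set of
its total space where the stabilizers are trivial. This is a smooth
variety whose complement has codimension at least $r$, so pull-back from
$M$ to $M'$ is injective on Chow groups. Apply $c_*$ on $M'$ to the
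pull-back of our relation, use the first case, and divide by
$c(T_{M'/M})$. We obtain
$$c(T_M^{\log})\cap[M]=\sum r_i\,g_{i*}\bigl(c(TV_i)\cap[V_i]\bigr).$$
On the coarse space, the function $\sum r_i\,g_{i*}1_{V_i}$ is
$1_{M^\circ}$ divided by the order of the stabilizer, which is
$1_{M^\circ}$ again. So the right-hand side is $c_*(1_{M^\circ})$.
\end{proof}

Now let $X$ be smooth and quasi-projective and $\E$ convex. Put
$M=\M_{0,n}(Y,\lambda)$ and $M_X=\M_{0,n}(X,d)$. The morphism
$h:M\to M_X$ is proper because $\phi$ is. The bundles $TX$ and $TY$ are
quotients of $T\E/L$ and of its pull-back. So both stacks are smooth over
the stack of prestable curves, and their virtual classes are their
fundamental classes. The maps with singular domain form normal crossing
divisors, whose complements are varieties since $n\ge3$. Let
$\omega_{\log}$ be the relative dualizing sheaf twisted by the marked
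points. Deformation theory gives
\begin{equation}\label{tlog}
 T_M^{\log}=\Ind TY-R\pi_*\omega_{\log}^{-1}
\end{equation}
in $K$-theory, and likewise for $M_X$.

\begin{proposition}\label{tails}
Let $\hat h=(h,e_1,\ldots,e_n):M\to M_X\times_{X^n}Y^n$. Then
$$\hat h_*\bigl(c(T_M^{\log})\cap[M]\bigr)=c(T_{M_X}^{\log})\cap
 \hat h_*\bigl(c(\Ind T_\phi)\cap[M]\bigr).$$
\end{proposition}

\begin{proof}
A {\em tail} of a stable map is a connected subcurve that has no marked
points, meets the rest of the curve in one node, and maps into a fiber of
$\phi$. Its {\em size} is the degree of $T_\phi$ on it. As in quasimap
wall-crossing \cite{zh}, we treat the tails in order of size. Two tails
are nested or disjoint. By stability, sizes are positive, and a tail
properly contained in another has smaller size.

Let $\iota:D\to M$ parametrize maps with a chosen tail, and let
$D_m\subset D$ be the part where the size is $m$. Let $A$ be the line
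bundle on $D$ of tangent lines, at the attaching node, to the branch not
on the tail. Let $\psi$ be the cotangent class of the branch on the tail.
Then $c_1(A)-\nu=\psi$. We first show that
\begin{equation}\label{difference}
 T_M^{\log}-h^*T_{M_X}^{\log}=\Ind T_\phi+\iota_*A .
\end{equation}

Distinct tails of size $m$ are disjoint. So they sweep out a smooth
divisor $\cT_m$ in the universal curve, which is a family of genus $0$
curves over $D_m$. Put
$$\Lambda_m=\omega_{\log}^{-1}(\cT_1+\cdots+\cT_m).$$
A tail of size at most $m$ contributes $+1$ to the degree of
$\O(\cT_1+\cdots+\cT_m)$ on the component to which it is attached, $-1$
on its own component through the attaching node, and $0$ elsewhere.
Consider a component with $r+1$ nodes in a tail of size $m$. On it,
$\Lambda_m$ has degree $(1-r)+r-1=0$. Hence $\Lambda_m|_{\cT_m}$ is
pulled back from $D_m$. Along the attaching node, $\omega_{\log}$ is
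trivial, the $\cT_j$ with $j<m$ are absent, and $\O(\cT_m)$ restricts to
$A$. So $\Lambda_m/\Lambda_{m-1}$ is the pull-back of $A|_{D_m}$. Writing
$\Lambda_\infty$ for $\Lambda_m$ with $m$ large, we get
\begin{equation}\label{filter}
 R\pi_*\Lambda_\infty-R\pi_*\omega_{\log}^{-1}=\iota_*A .
\end{equation}

The bundle $\Lambda_\infty$ has degree $0$ on the components of tails. On
any other component, its degree is $2$ minus the number of special points
that remain when the tails are removed. Stabilizing the map to $X$
removes the tails, and then contracts the components that are constant in
$X$ and have two special points. So $\Lambda_\infty$ has the same degrees
as the pull-back of $\omega_{\log}^{-1}$ from the universal curve of
$M_X$. Both bundles are trivial along the first marked point, so they are
isomorphic. Contracting rational curves does not change the direct images
of pulled-back bundles. Thus
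$R\pi_*\Lambda_\infty=h^*R\pi_*\omega_{\log}^{-1}$ and
$\Ind\phi^*TX=h^*\Ind TX$. Now \eqref{difference} follows from
\eqref{tlog} and \eqref{filter}.

For a non-zero fiber class $\beta$, the same construction applies to the
space of tails
$$M_\beta=\M_{0,1}(Y,\beta)=\E\times_L\M_{0,1}(L/B_L,\beta).$$
Denote its data by $\iota'$ and $A'$. Let $p$ be the marked point, $\Psi$
the cotangent line there, and $\psi=c_1(\Psi)$. This time
$\Lambda_\infty$ has degree $1$ on the component through $p$ and $0$
elsewhere, and it is trivial along $p$. So
$\Lambda_\infty=\O(p)\otimes\pi^*\Psi$ and
$R\pi_*\Lambda_\infty=\Psi+\O$.

By homogeneity of $L/B_L$, the evaluation map $e:M_\beta\to Y$ is an
\'etale locally trivial fibration, compatibly with the boundary. Let
$T_e^{\log}$ be the logarithmic tangent bundle along its fibers. By
\eqref{tlog} and \eqref{filter} for $M_\beta$,
\begin{equation}\label{onetail}
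 c(T_e^{\log})=c(\Ind T_\phi-e^*T_\phi)\cdot\theta,\qquad
 \theta:=\frac{c(\iota'_*A')}{1+\psi}.
\end{equation}
Now $T_e^{\log}$ is a vector bundle whose rank is the dimension of the
fibers of $e$. Hence $e_*c(T_e^{\log})$ lies in $A^0(Y)=\Q$.

Return to $M$. By Lemma \ref{exp}, $c(\iota_*A)$ is a sum over finite
sets of tails, each tail carrying the factor $(1+\psi)^{-1}$. Group these
sets according to their maximal members, which are disjoint. The sum over
the sets of smaller tails inside a maximal member is $c(\iota'_*A')$, by
Lemma \ref{exp} on $M_\beta$. Therefore
\begin{equation}\label{regroup}
 c(\iota_*A)=\sum_{k\ge0}\frac1{k!}\sum_{\beta_1,\ldots,\beta_k}
 \operatorname{gl}_*(\theta_1\cdots\theta_k),
\end{equation}
where, with $\lambda_0=\lambda-\sum\beta_j$,
$$\operatorname{gl}:\ \M_{0,n+k}(Y,\lambda_0)\times_{Y^k}
 (M_{\beta_1}\times\cdots\times M_{\beta_k})\to M$$
is the gluing map.

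Multiply \eqref{regroup} by $c(\Ind T_\phi)$, and consider a term with
$k>0$. The class $\operatorname{gl}^*\Ind T_\phi$ is the sum of
$\Ind T_\phi$ on the first factor and $\Ind T_\phi-e^*T_\phi$ on each of
the others. The morphism $\hat h\circ\operatorname{gl}$ factors through
the first projection followed by the forgetful map
$$\M_{0,n+k}(Y,\lambda_0)\to\M_{0,n}(Y,\lambda_0).$$
By \eqref{onetail}, the first projection sends our term to a rational
multiple of $c(\Ind T_\phi)$. This class is pulled back under the
forgetful map, whose fibers have dimension $k>0$, so it pushes forward to
zero. Only the term $k=0$ survives. With \eqref{difference} and the
projection formula, this proves the proposition.
\end{proof}

Proposition \ref{tails} also shows why we have restricted to genus $0$.

\begin{example}\label{genusone}
Let $X$ be a point, $Y=\P^1$, and $\sigma$ the point class. By Lemma
\ref{csm} and Proposition \ref{tails},
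$\langle\sigma,\sigma,\sigma\rangle^c_k$ is the Euler characteristic of
the space of degree $k$ maps fixing $0,1,\infty$. Such a map is given by
its divisors of zeros and of poles. These are disjoint, avoid $1$, and
contain $0$ and $\infty$ respectively. Since
$\chi(\P^1\smallsetminus\{0,1,\infty\})=-1$, the Euler characteristics of
the spaces of such pairs of divisors have generating function
$$\frac{x}{1-x}\cdot\frac{y}{1-y}\cdot
 \left(\frac{1-xy}{(1-x)(1-y)}\right)^{-1}=\frac{xy}{1-xy}.$$
So the invariant is $1$ for all $k>0$, and
$\sigma\star\sigma=\frac q{1-q}(1-2\sigma)$. By the splitting axiom, the
twisted invariants of a fixed genus $1$ curve with the single insertion
$\sigma$ are the coefficients of the trace of $\sigma\star$, which is
$-2q/(1-q)$. Their sum over all degrees diverges, whereas the invariant
of $X$ with insertion $\phi_!\sigma=1$ is $1$.
\end{example}

We turn to the proof of Theorem \ref{compare}. First let $\E$ be convex,
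with $X$ quasi-projective. The locus of smooth domains in $Z$ is
$Z^\circ=M_{0,n}\times H$, where $p_1,p_2,p_n$ are placed at
$0,1,\infty$. Let $1_\lambda$ be the characteristic function of
$M_{0,n}\times S_\lambda\subset Z$. By Theorem \ref{motivic}(a),
$(h,e_n)_*1_{M^\circ}=1_\lambda$. Since
$T_Z^{\log}=T_{M_X}^{\log}+T_\phi$, Lemma \ref{csm} and Proposition
\ref{tails} give
\begin{equation}\label{segre}
 \Theta_\lambda=c(T_Z^{\log})^{-1}\cap c_*(1_\lambda).
\end{equation}
The functions $1_\lambda$ sum to $1_{Z^\circ}$, so \eqref{comp} follows
from Lemma \ref{csm} for $Z$. The class $c_*(1_\lambda)$ is supported on
the closure of $M_{0,n}\times S_\lambda$, which gives the bound on the
codimension.

At a point of $Z^\circ$ of type $\mu$, the fiber of $\varpi$ is the line
$C_{x_0}$ for the bundle $E_\mu$. The torus $T$ acts on this line
preserving types, and its two fixed points have types $\mu$ and
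$s_\alpha\mu$. Hence
$$\varpi^*\varpi_*1_\lambda=1_\lambda+1_{s_\alpha\lambda}.$$
The class $T_Z^{\log}-T_\varpi$ is a pull-back under $\varpi$. So
\eqref{vrr} and \eqref{segre} turn this identity into
$\tau_\alpha\Theta_\lambda=\Theta_{s_\alpha\lambda}$. This proves the
theorem for convex bundles, and in particular for $G/B\to G/P$.

Now let $X\subset\P^N$ be smooth and projective, and let $\E$ be
arbitrary. Choose a faithful representation $R$ of $L$, and integers
$k,m$ such that $\E(R)\otimes\O(k)$ is generated by $m$ sections. Let
$\E'$ be the open set of surjections in the vector bundle
$\Hom(\C^m,R)\otimes\O(k)$ over $\P^N$. The group $GL(R)$ acts freely on
$\E'$, with quotient the product of $\P^N$ and a Grassmannian. So
$X'=\E'/L$ is a bundle over this product with affine fiber $GL(R)/L$, and
it is smooth and quasi-projective. The bundle $T\E'/L$ is an extension of
the pull-back of $T\P^N$ by $m$ copies of $\E'(R)\otimes\O(k)$. Both are
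globally generated, so $\E'\to X'$ is convex. The $m$ sections define a
closed embedding $X\subset X'$ with $\E'|_X=\E$.

Put $Y'=\E'/B_L$, and keep the names $d,\lambda$ for the images of these
classes. By Lemma \ref{deg}, the lifts of $d$ to $Y$ and to $Y'$
correspond. A family of maps to $Y'$ factors through $Y$ if and only if
its stabilized projection factors through $X$. So the square
$$\begin{array}{ccc}
 \M_{0,n}(Y,\lambda)&\longrightarrow&\M_{0,n}(Y',\lambda)\\
 \downarrow&&\downarrow\\
 \M_{0,n}(X,d)&\stackrel{j}{\longrightarrow}&\M_{0,n}(X',d)
\end{array}$$
is Cartesian.

Let $\mathcal N$ be the normal bundle of $X$ in $X'$. It is a quotient of
$TX'|_X$, so $\Ind\mathcal N$ is a vector bundle. Pulling back the
equations of $X$ by the universal map gives a surjection from
$(\Ind\mathcal N)^\vee$ onto the conormal sheaf of $j$. This is a perfect
obstruction theory for $j$. It is compatible with those of the two moduli
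spaces through the triangle induced by
$0\to TX\to TX'|_X\to\mathcal N\to0$. The normal bundle of $Y$ in $Y'$ is
$\phi^*\mathcal N$, and the same construction for the top row is the
pull-back under $h$ of the one for $j$.

Let $j^!$ be the resulting virtual pull-back. By \cite[Theorem 4.1,
Corollary 4.9]{ma1}, it commutes with proper push-forward and flat
pull-back, and for compatible obstruction theories it takes virtual class
to virtual class. It also commutes with Chern classes. Applying this to
both rows, with primes denoting the objects for $X'$, we find
$$j^!\Theta'_\lambda=\Theta_\lambda,\qquad j^![Z']=[Z]^{\vir}.$$
Since $j^!$ preserves codimension and commutes with $\tau_\alpha$, all
three assertions pass from $\E'$ to $\E$. This proves Theorem
\ref{compare}.

To deduce the corollaries, let $\pr:Z\to\M_{0,n}(X,d)$ be the projection.
For $\delta\in H^\bullet(Y)$ define the homology class
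\begin{align*}
 \Phi_\lambda(\delta)&=h_*\bigl(c(\Ind T_\phi)\,e_n^*\delta\cap
 [\M_{0,n}(Y,\lambda)]^{\vir}\bigr)\\
 &=\pr_*\bigl(c(T_\phi)\,\delta\cap\Theta_\lambda\bigr).
\end{align*}
By the projection formula, $\tau_\alpha$ is self-adjoint for the pairing
in the second line. So Theorem \ref{compare} gives
\begin{equation}\label{phi}
 \sum_{\phi_*\lambda=d}\Phi_\lambda(\delta)=e_n^*(\phi_!\delta)\cap
 [\M_{0,n}(X,d)]^{\vir},\qquad
 \Phi_\lambda(\tau_\alpha\delta)=\Phi_{s_\alpha\lambda}(\delta).
\end{equation}

The first line of the definition of $\Phi_\lambda$ also makes sense for
$\phi:\E/Q\to X$, and the first identity in \eqref{phi} remains true.
Indeed, we may assume $Q\supset B_L$. Then $\eta:\E/B_L\to\E/Q$ is the
flag bundle of a principal bundle for the Levi factor of $Q$, and
$\eta_!\eta^*\delta=|W_Q|\,\delta$. Apply \eqref{phi} to $\eta$ and
$\eta^*\delta$, cap with $c(\Ind T_\phi)$, and push forward to
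$\M_{0,n}(X,d)$. This expresses $|W_Q|\,\Phi_\lambda(\delta)$ as the sum,
over the lifts $\lambda'$ of $\lambda$, of the classes
$\Phi_{\lambda'}(\eta^*\delta)$ for $\phi\circ\eta$. The identity, and
the finiteness of the sum, now follow from \eqref{phi} for
$\phi\circ\eta$.

Pairing this identity with
$c(\Ind TX)\cdot[pt]\cdot e_1^*a_1\cdots e_{n-1}^*a_{n-1}$ gives the
first formula of Corollary \ref{ring}. The second follows from
\eqref{product}, because $\phi_!$ is adjoint to $\phi^*$. The last
assertion follows because $\phi^*$ is injective.

Finally we prove Corollary \ref{peterson}. Take
$\delta=\sigma_{\ti uw_L}$, which has codimension
$\ell(\ti u)+\dim(P/B)$. Then $\phi_!\delta$ is $\sigma_u$ plus terms of
higher degree, and $\Phi_\lambda(\delta)$ lies in codimension at least
$\ell(\ti u)+\kappa(\lambda)$. By \eqref{phi} and Lemma \ref{deg}, the
component of $\Phi_{w_Ld_B}(\delta)$ in codimension $\ell(\ti u)$ is
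$e_n^*\sigma_u\cap[\M_{0,n}(G/P,d)]$.

Choose a reduced expression
$w_Lw_{P'}=s_{\alpha_1}\cdots s_{\alpha_k}$, and put
$\delta'=\tau_{\alpha_k}\cdots\tau_{\alpha_1}\delta$. Since $w_{P'}$
fixes $d_B$, the second identity in \eqref{phi} gives
$\Phi_{w_Ld_B}(\delta)=\Phi_{d_B}(\delta')$. The operator $\tau_\alpha$
is the divided difference $\varpi^*\varpi_*$ plus an operator preserving
degree, and $\varpi^*\varpi_*\sigma_w=\sigma_{ws_\alpha}$ when
$ws_\alpha<w$. So the term of lowest degree in $\delta'$ is
$\sigma_{\ti uw_{P'}}$. In degree $d_B$ the morphism $h$ has relative
dimension $\dim(P/B)+2\rho(d_B)=\ell(w_{P'})$. Hence the component of
$\Phi_{d_B}(\delta')$ in codimension $\ell(\ti u)$ is
$h_*(e_n^*\sigma_{\ti uw_{P'}}\cap[\M_{0,n}(G/B,d_B)])$. Comparing the
two expressions for this component proves the corollary.

\begin{thebibliography}{99}

\bibitem{al} P.~Aluffi, {\em Differential forms with logarithmic poles
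and Chern-Schwartz-MacPherson classes of singular varieties}, C. R. Acad.
Sci. Paris S\'er. I Math. 329 (1999), 619--624.

\bibitem{am} P.~Aluffi and L.~C. Mihalcea, {\em Chern-Schwartz-MacPherson
classes for Schubert cells in flag manifolds}, Compos. Math. 152 (2016),
2603--2625.

\bibitem{bmo} A.~Braverman, D.~Maulik and A.~Okounkov, {\em Quantum
cohomology of the Springer resolution}, Adv. Math. 227 (2011), 421--458.

\bibitem{bemsv} J.~Bryan, B.~Elek, F.~Manners, G.~Salafatinos and
R.~Vakil, {\em The motivic class of the space of genus $0$ maps to the
flag variety}, arXiv:2601.07222.

\bibitem{bcx} A.~S. Buch, L.~Chen and W.~Xu, {\em $K$-theoretic
Gromov-Witten invariants of line degrees on flag varieties},
arXiv:2409.09580.

\bibitem{cccl} K.~F. Chan, K.~Chan, C.~H. Chow and C.~H.~E. Lam, {\em
Iwahori-Coulomb branches, stable envelopes, and quantum cohomology of
cotangent bundles of flag varieties}, arXiv:2601.19691.

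\bibitem{ck} I.~Ciocan-Fontanine and Y.~Koto, {\em A mirror theorem for
partial flag bundles}, arXiv:2602.09602.

\bibitem{cg} T.~Coates and A.~Givental, {\em Quantum Riemann-Roch,
Lefschetz and Serre}, Ann. of Math. 165 (2007), 15--53.

\bibitem{fss} R.~Fedorov, A.~Soibelman and Y.~Soibelman, {\em Motivic
classes of moduli of Higgs bundles and moduli of bundles with
connections}, arXiv:1705.04890.

\bibitem{fu} W.~Fulton, {\em Intersection theory}, 2nd ed., Springer,
1998.

\bibitem{fp} W.~Fulton and R.~Pandharipande, {\em Notes on stable maps
and quantum cohomology}, Proc. Sympos. Pure Math. 62, Part 2 (1997),
45--96.

\bibitem{gi} P.~Gille, {\em Torseurs sur la droite affine}, Transform.
Groups 7 (2002), 231--245; erratum, 10 (2005), 267--269.

\bibitem{hl} Y.~Huang and C.~Li, {\em On equivariant quantum Schubert
calculus for $G/P$}, J. Algebra 441 (2015), 21--56.

\bibitem{kap} M.~Kapranov, {\em The elliptic curve in the S-duality
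theory and Eisenstein series for Kac-Moody groups}, arXiv:math/0001005.

\bibitem{kato} S.~Kato, {\em On quantum $K$-groups of partial flag
manifolds}, arXiv:1906.09343.

\bibitem{ls} T.~Lam and M.~Shimozono, {\em Quantum cohomology of $G/P$
and homology of affine Grassmannian}, Acta Math. 204 (2010), 49--90.

\bibitem{lnsx} C.~Lenart, S.~Naito, D.~Sagaki and W.~Xu, {\em Quantum
$K$-theoretic divisor axiom for flag manifolds}, with an appendix by
L.~C. Mihalcea and W.~Xu, arXiv:2505.16150.

\bibitem{ll} N.~C. Leung and C.~Li, {\em Functorial relationships between
$QH^*(G/B)$ and $QH^*(G/P)$}, J. Differential Geom. 86 (2010), 303--354.

\bibitem{mac} R.~MacPherson, {\em Chern classes for singular algebraic
varieties}, Ann. of Math. 100 (1974), 423--432.

\bibitem{ma1} C.~Manolache, {\em Virtual pull-backs}, J. Algebraic Geom.
21 (2012), 201--245.

\bibitem{ma2} C.~Manolache, {\em Virtual push-forwards}, Geom. Topol. 16
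(2012), 2003--2036.

\bibitem{oh} T.~Ohmoto, {\em Equivariant Chern classes of singular
algebraic varieties with group actions}, Math. Proc. Cambridge Philos.
Soc. 140 (2006), 115--134.

\bibitem{su} C.~Su, {\em Equivariant quantum cohomology of cotangent
bundle of $G/P$}, Adv. Math. 289 (2016), 362--383.

\bibitem{vi} A.~Vistoli, {\em Intersection theory on algebraic stacks and
on their moduli spaces}, Invent. Math. 97 (1989), 613--670.

\bibitem{wo} C.~T. Woodward, {\em On D.~Peterson's comparison formula for
Gromov-Witten invariants of $G/P$}, Proc. Amer. Math. Soc. 133 (2005),
1601--1609.

\bibitem{zh} Y.~Zhou, {\em Quasimap wall-crossing for GIT quotients},
Invent. Math. 227 (2022), 581--660.

\end{thebibliography}

\end{document}
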